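\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Znu}{\Z^{(\nu)}}
\newcommand{\Minf}{M^{(\infty)}}
\newcommand{\Mhat}{\widehat M^{(\infty)}}
\newcommand{\smatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of duality for modular grids}
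\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Jenkins, and Molnar showed that, for every group commensurable with $\SL_2(\Z)$, row-reduced bases of weakly holomorphic modular forms in weights $k$ and $2-k$ have the same Fourier coefficients up to sign and transposition. Their proof rests on a theorem of Borcherds, and through it on Serre duality. We give a short direct proof from the residue theorem and one absolutely convergent Poincar\'e series. It applies without change to real weights and arbitrary unitary multipliers.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

While studying traces of singular moduli, Zagier~\cite{Zagier} found two sequences of weakly holomorphic modular forms, of weights $1/2$ and $3/2$, that share one array of Fourier coefficients. With $q^n=e^{2\pi i nz}$, two members of each sequence are
\begin{align*}
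f_3&=q^{-3}-248q+26752q^4-\cdots, & g_1&=q^{-1}-2+248q^3-492q^4+\cdots,\\
f_4&=q^{-4}+492q+143376q^4+\cdots, & g_4&=q^{-4}-2-26752q^3-143376q^4-\cdots.
\end{align*}
In each case the coefficient of $q^n$ in $f_m$ and the coefficient of $q^m$ in $g_n$ add up to zero. A pair of sequences with this property is called a \emph{modular grid}. Kaneko's explanation, recorded in~\cite{Zagier}, is that this sum is the constant term of the weight $2$ form $f_mg_n$, and that this constant term must vanish.

Grids have been constructed in level one~\cite{AKN,DJ}, in various higher levels~\cite{JM,Zhang}, and for vector-valued forms~\cite{Gannon}. Griffin, Jenkins, and Molnar~\cite{GJM}, who give many more references, proved a general theorem covering groups of every genus. Our purpose is to give a simpler proof of their theorem.

Let $\Gamma\subseteq\SL_2(\R)$ be commensurable with $\SL_2(\Z)$, let $k\in\R$, and let $\nu$ be a weight $k$ multiplier for $\Gamma$ of absolute value $1$ (see Section~\ref{SecCusps}). The spaces of weakly holomorphic, holomorphic, and cusp forms are denoted by $M_k^!(\Gamma,\nu)$, $M_k(\Gamma,\nu)$, and $S_k(\Gamma,\nu)$. Inside $M^!_k(\Gamma,\nu)$, let $\Minf_k(\Gamma,\nu)$ consist of the forms that are holomorphic at all cusps other than $\infty$, and let $\Mhat_k(\Gamma,\nu)$ consist of those that vanish at all cusps other than $\infty$. Put
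\[
V=\Minf_k(\Gamma,\nu),\qquad W=\Mhat_{2-k}(\Gamma,\overline\nu).
\]
The exponents that $\nu$ allows in a Fourier expansion at $\infty$ form an arithmetic progression $\Znu$, and those allowed by $\overline\nu$ form $-\Znu$. Write $\ord f$ for the least exponent occurring in $f$, and let
\[
I=\{-\ord f: 0\ne f\in V\},\qquad J=\{-\ord g: 0\neq g\in W\}
\]
be the sets of pole orders in the two spaces.

\begin{theorem}\label{ThmMain}
We have $\Znu=(-I)\sqcup J$. For each $m\in I$ and each $n\in J$ there are unique forms
\begin{equation}\label{EqBases}
f_m=q^{-m}+\sum_{s\in J}a(m,s)q^s\in V,\qquad
g_n=q^{-n}+\sum_{r\in I}b(n,r)q^r\in W.
\end{equation}
These forms are bases of $V$ and $W$, and for all $m\in I$ and $n\in J$,
\[
a(m,n)=-b(n,m).
\]
\end{theorem}

When $k\in\frac12\Z$ and $\nu$ has finite image, this is \cite[Theorem 1.1]{GJM}, including the existence of the bases. The explicit description of $I$ and $J$ given there is recovered in~\eqref{EqIndex}. Real weights and multipliers with infinite image are mentioned in~\cite{GJM} as requiring a stronger existence theorem than the one used there. Here they need no additional argument.

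The proof in~\cite{GJM} writes down a candidate principal part for each $f_m$ and each $g_n$. It corrects the constant terms using a dimension identity for Eisenstein spaces, realizes the candidates by Borcherds's theorem \cite[Theorem 3.1]{Borcherds}, which is an application of Serre duality, and then shows that the resulting forms span. We start instead from the pole orders that actually occur, so that row reduction produces the bases at once. After this, Kaneko's argument needs only one existence statement:
\begin{center}
\emph{if $n\in\Znu$ and no form in $V$ begins with $q^n$,\\ then some form in $W$ begins with $q^{-n}$.}
\end{center}
To prove it, take a cusp form $D$ of large weight with no zeros in the upper half-plane $\H$. The hypothesis forces a linear relation among the Fourier coefficients of $F/D$, as $F$ runs over a space of cusp forms. Evaluating the same linear expression on a Poincar\'e series with a pole at $\tau$, and multiplying by $D(\tau)$, gives the required form as a function of $\tau$.

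Since the weight of $D$ is at our disposal, the series converges absolutely whatever $k$ is. We use neither Serre duality nor the Riemann--Roch theorem, and no dimension formulas, Eisenstein spaces, or harmonic Maass forms. Apart from the basic geometry of $\Gamma\backslash\H$, we assume only the residue theorem, the nonvanishing of $\Delta$ on $\H$, and the finite-dimensionality of $M_k(\Gamma,\nu)$.

\begin{remark}
The ingredients are classical, and our contribution is the short route through them. The final constant term computation is Kaneko's, in the form used in~\cite{GJM}. The partition of $\Znu$ also appears in~\cite{GJM}; it is a version of the Weierstrass gap theorem, which is usually deduced from Riemann--Roch. Proposition~\ref{PropPetersson}, which we prove in full, is the large weight case of Petersson's principal part criterion. The idea of using the pole of a Poincar\'e series as a second variable is also his~\cite{Petersson1,Petersson2}. See~\cite{BK,Rhoades} for the history and for proofs by harmonic Maass forms, and~\cite{Roy} for a treatment of Serre duality by Fuchsian groups. Changing the weight by powers of $\Delta$ is a familiar device in level one~\cite{DJ,Siegel}.
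\end{remark}

\section{Modular forms and cusps}\label{SecCusps}

This section fixes notation and records a standard convergence estimate.

\subsection{Multipliers and expansions at cusps}

Write $z=x+iy$ and $e(z)=e^{2\pi iz}$. For $\gamma=\smatrix abcd\in\SL_2(\R)$, put $j(\gamma,z)=cz+d$ and $(f|_k\gamma)(z)=j(\gamma,z)^{-k}f(\gamma z)$, using the principal branch. These operators compose like the matrices, up to constant factors of absolute value $1$. A \emph{weight $k$ multiplier} is a map $\nu$ from $\Gamma$ to the unit circle such that
\[
f|_{k,\nu}\gamma=\nu(\gamma)^{-1}f|_k\gamma
\]
defines an action of $\Gamma$ in which scalar matrices act trivially. Then $\overline\nu$ is a weight $2-k$ multiplier, and $\nu$ is a weight $k+\ell$ multiplier for every even integer $\ell$.

We make two normalizations, neither of which affects Theorem~\ref{ThmMain}. First, we adjoin the matrix $-1$ to $\Gamma$ and let it act trivially. Second, if the cusp $\infty$ has width $w\in\Q_{>0}$, we replace each form $f(z)$ by $f(wz)$ and conjugate $\Gamma$ accordingly. This multiplies all exponents by $w$ and makes the width $1$.

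The cusps of $\Gamma$ are its finitely many orbits on $\Q\cup\{\infty\}$. Let $\Omega$ be a set of representatives containing $\infty$, and let $\Gamma_\rho$ be the stabilizer of $\rho\in\Omega$. Choose $\sigma_\rho\in\SL_2(\R)$, with $\sigma_\infty=1$, so that
\[
\sigma_\rho\infty=\rho,\qquad \sigma_\rho^{-1}\Gamma_\rho\sigma_\rho=B:=\left\{\pm\smatrix1n01:n\in\Z\right\}.
\]
For a function $f$ considered in weight $k$, write $f_\rho=f|_k\sigma_\rho$. There is a number $\alpha_\rho\in(0,1]$ such that $f$ is invariant under the action $|_{k,\nu}$ of $\Gamma_\rho$ exactly when
\begin{equation}\label{EqPeriod}
f_\rho(z+1)=e(\alpha_\rho)f_\rho(z).
\end{equation}
If such an $f_\rho$ is holomorphic for large $y$, then it has a Fourier expansion there with exponents in $\alpha_\rho+\Z$. In particular, $\Znu=\alpha_\infty+\Z$. The progression $\alpha_\rho+\Z$ is unchanged when an even integer is added to $k$, and it is negated when $(k,\nu)$ is replaced by $(2-k,\overline\nu)$.

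A \emph{weakly holomorphic form} is an invariant holomorphic function on $\H$ whose exponents at each cusp are bounded below. It is \emph{holomorphic} at $\rho$ if the exponents occurring in $f_\rho$ are nonnegative, and it \emph{vanishes} at $\rho$ if they are positive. We write $\CT$ for the constant term of an expansion.

\subsection{A cusp form and an estimate}

With $\Gamma'=\Gamma\cap\SL_2(\Z)$, let
\begin{equation}\label{EqNorm}
\Delta_\Gamma=\prod_{\gamma\in\Gamma'\backslash\Gamma}\Delta|_{12}\gamma .
\end{equation}
Each factor is nonzero on $\H$, and it vanishes at every cusp because $\Gamma$ preserves $\Q\cup\{\infty\}$. Hence $\Delta_\Gamma$ is a cusp form for $\Gamma$, of positive even weight and trivial multiplier, with no zeros in $\H$.

For $\rho,\rho'\in\Omega$, let $\mathcal C(\rho,\rho')$ be a set of representatives for those cosets in $B\backslash\sigma_\rho^{-1}\Gamma\sigma_{\rho'}$ whose lower left entry is nonzero. This omits only the coset $B$ when $\rho=\rho'$, and omits nothing otherwise.

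\begin{lemma}\label{LemConv}
Let $\kappa>2$. The series
\[
E(z)=\sum_{\mu\in\mathcal C(\rho,\rho')}|j(\mu,z)|^{-\kappa}
\]
converges locally uniformly on $\H$, and tends to $0$ as $y\to\infty$, uniformly for $0\le x\le1$. Moreover, there is a constant $C>0$ such that $\im\mu z\le C/y$ for all $\rho,\rho'$, all $\mu\in\mathcal C(\rho,\rho')$, and all $z\in\H$.
\end{lemma}

\begin{proof}
The matrix $\sigma_\rho^{-1}$ is an upper triangular matrix times an element of $\SL_2(\Z)$, and $\Gamma$ is covered by finitely many cosets $\SL_2(\Z)\gamma$. Hence the bottom rows $(c,d)$ of the matrices in $\sigma_\rho^{-1}\Gamma\sigma_{\rho'}$ lie in finitely many lattices in $\R^2$. A bottom row determines its coset, so $E$ is dominated by finitely many lattice sums $\sum_{(c,d)\neq(0,0)}|cz+d|^{-\kappa}$, which converge locally uniformly. Each term of $E$ decreases with $y$ and is at most $|cy|^{-\kappa}$, which gives the limit.

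Multiplying on the right by $B$, we see that each nonzero value of $c$ occurs in a row with $|d|\le|c|$. As lattices are discrete, these values of $c$ are bounded away from $0$. The last claim now follows from $\im\mu z\le1/(c^2y)$.
\end{proof}

\section{Residues and principal parts}\label{SecResidues}

We use residues twice: to obtain relations among Fourier coefficients, and to turn a relation into a modular form.

\begin{lemma}\label{LemCT}
If $f\in V$ and $g\in W$, then $\CT(fg)=0$.
\end{lemma}

\begin{proof}
The product $fg$ has weight $2$ and trivial multiplier, and it vanishes at each cusp other than $\infty$. So $2\pi i\,fg\,dz$ defines a differential on the compactification of $\Gamma\backslash\H$ that is holomorphic away from $\infty$. Its residue at $\infty$ is $\CT(fg)$, and the sum of its residues is $0$.
\end{proof}

\begin{proposition}\label{PropPetersson}
Let $\nu$ be a multiplier of weight $\kappa>2$. For each $\rho\in\Omega$, let $\varphi_\rho$ be a $q$-series whose exponents lie in $-\alpha_\rho+\Z$ and are bounded below. Suppose that
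\[
\lambda(F):=\sum_{\rho\in\Omega}\CT(\varphi_\rho F_\rho)
\]
is zero for every $F\in S_\kappa(\Gamma,\nu)$. Then there is a form $G\in M^!_{2-\kappa}(\Gamma,\overline\nu)$ with $G_\rho=\varphi_\rho+O(1)$ for every $\rho\in\Omega$.
\end{proposition}

\begin{proof}
Only the negative powers of $q$ in $\varphi_\rho$ matter, so we discard the others. Let $\mathcal S$ be the space of meromorphic functions $F$ on $\H$, invariant under $|_{\kappa,\nu}$, such that each $F_\rho$ is holomorphic for large $y$ and tends uniformly to $0$ as $y\to\infty$. The formula for $\lambda$ makes sense on $\mathcal S$, and $\lambda(F)=0$ if $F$ has no poles. We will obtain $G(\tau)$ by applying $\lambda$ to an element of $\mathcal S$ with a simple pole at $\tau$.

Write $\res_\tau F=-2\pi i\operatorname{Res}_{z=\tau}F(z)$. Call a point of $\H$ \emph{ordinary} if its stabilizer in $\Gamma$ is $\{\pm1\}$. Such points are dense.

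\smallskip
\emph{Step 1: a form with one pole.} Fix $\rho\in\Omega$, and let
\[
K(u)=\frac{e(\alpha_\rho u)}{1-e(u)}.
\]
This function has simple poles at the integers, and $\res_0K=1$. Since $0<\alpha_\rho\le1$,
\begin{align}
K(u)&=\sum_{0<n\in\alpha_\rho+\Z}e(nu) &&\text{if }\im u>0,\label{EqKsum}\\
|K(u)|&\le A_t:=(1-e^{-2\pi t})^{-1} &&\text{if }\im u\le-t<0.\label{EqKbound}
\end{align}
For $\tau\in\H$, define $h_\tau$ by $(h_\tau|_\kappa\sigma_\rho)(z)=K(z-\tau)$. By~\eqref{EqPeriod}, $h_\tau$ is invariant under $\Gamma_\rho$, so we may form the Poincar\'e series
\[
\Psi^{\rho,\tau}=\sum_{\gamma\in\Gamma_\rho\backslash\Gamma}h_\tau|_{\kappa,\nu}\gamma .
\]
At a cusp $\rho'\in\Omega$ this reads
\begin{equation}\label{EqSplit}
(\Psi^{\rho,\tau}|_\kappa\sigma_{\rho'})(z)=\delta_{\rho\rho'}K(z-\tau)+R_{\rho'}(z,\tau),
\end{equation}
where
\[
R_{\rho'}(z,\tau)=\sum_{\mu\in\mathcal C(\rho,\rho')}\varepsilon_\mu\, j(\mu,z)^{-\kappa}K(\mu z-\tau)
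\]
and the $\varepsilon_\mu$ are constants of absolute value $1$.

For $z$ in a compact set, all but finitely many $\mu$ satisfy $\im\mu z=y|j(\mu,z)|^{-2}\le\frac12\im\tau$. By Lemma~\ref{LemConv} and~\eqref{EqKbound}, the series $\Psi^{\rho,\tau}$ therefore converges to an invariant meromorphic function. Its poles are at most simple and lie in the orbit $\Gamma\sigma_\rho\tau$. If $\sigma_\rho\tau$ is ordinary, then only the identity coset contributes a pole at that point, and so
\begin{equation}\label{EqResOne}
\res_\tau(\Psi^{\rho,\tau}|_\kappa\sigma_\rho)=1.
\end{equation}

Now let $t>0$. In the region where $\im\tau>2t$ and $y>C/t$, we have $\im(\mu z-\tau)<-t$ for \emph{every} $\mu$. In this region $R_{\rho'}$ is thus holomorphic in both variables, and
\begin{equation}\label{EqRbound}
|R_{\rho'}(z,\tau)|\le A_tE(z).
\end{equation}
Together with~\eqref{EqKsum} and Lemma~\ref{LemConv}, this shows that $\Psi^{\rho,\tau}\in\mathcal S$.

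\smallskip
\emph{Step 2: dependence on the pole.} We compute $\lambda(\Psi^{\rho,\tau})$ by treating the two terms in~\eqref{EqSplit} separately. By~\eqref{EqKsum}, the constant term in $z$ of $\varphi_\rho(z)K(z-\tau)$ is $\varphi_\rho(\tau)$. If $\im\tau>2t$, then $\varphi_{\rho'}(z)R_{\rho'}(z,\tau)$ is $1$-periodic and holomorphic on $y>C/t$, so its constant term may be computed at height $Y=2C/t$. Hence
\[
\lambda(\Psi^{\rho,\tau})=\varphi_\rho(\tau)+\sum_{\rho'\in\Omega}\int_{iY}^{iY+1}\varphi_{\rho'}(z)R_{\rho'}(z,\tau)\,dz
\qquad(\im\tau>2t).
\]
The path does not depend on $\tau$, so the integrals are holomorphic on $\im\tau>2t$, and they are bounded there by~\eqref{EqRbound}. As $t$ is arbitrary, $\tau\mapsto\lambda(\Psi^{\rho,\tau})$ is holomorphic on $\H$, and
\begin{equation}\label{EqGrowth}
\lambda(\Psi^{\rho,\tau})=\varphi_\rho(\tau)+O(1)\qquad\text{as }\im\tau\to\infty .
\end{equation}

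\smallskip
\emph{Step 3: modularity.} Define $G(\tau)=\lambda(\Psi^{\infty,\tau})$. Suppose that $\tau_0$ is ordinary, and that $F\in\mathcal S$ has at most simple poles, all lying in $\Gamma\tau_0$. By~\eqref{EqResOne}, the function $F-(\res_{\tau_0}F)\Psi^{\infty,\tau_0}$ has no poles, so $\lambda$ annihilates it. That is,
\[
\lambda(F)=(\res_{\tau_0}F)\,G(\tau_0).
\]
If $\tau_0=\sigma\tau$ with $\sigma\in\SL_2(\R)$, then $\res_\tau(F|_\kappa\sigma)=j(\sigma,\tau)^{2-\kappa}\res_{\tau_0}F$, because the derivative of $\sigma z$ is $j(\sigma,z)^{-2}$. The last display therefore becomes
\begin{equation}\label{EqKey}
\lambda(F)=\res_\tau(F|_\kappa\sigma)\cdot(G|_{2-\kappa}\sigma)(\tau).
\end{equation}
Apply~\eqref{EqKey} first with $F=\Psi^{\infty,\tau}$ and $\sigma=\gamma\in\Gamma$, and then with $F=\Psi^{\rho,\tau}$ and $\sigma=\sigma_\rho$. By~\eqref{EqResOne}, the residue is $\nu(\gamma)$ in the first case and $1$ in the second. We obtain
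\[
G(\tau)=\nu(\gamma)\,(G|_{2-\kappa}\gamma)(\tau)\qquad\text{and}\qquad \lambda(\Psi^{\rho,\tau})=G_\rho(\tau)
\]
for a dense set of $\tau$, and hence for all $\tau\in\H$. The first identity says that $G$ has weight $2-\kappa$ and multiplier $\overline\nu$. The second, with~\eqref{EqGrowth}, gives $G_\rho=\varphi_\rho+O(1)$.
\end{proof}

\section{Row-reduced bases and duality}\label{SecBases}

We return to an arbitrary real weight $k$. We first determine how the pole orders in $V$ and $W$ are related, and then deduce Theorem~\ref{ThmMain}.

\subsection{Orders of poles}

\begin{proposition}\label{PropGap}
For each $n\in\Znu$, exactly one of the following holds: some $f\in V$ has leading term $q^n$, or some $g\in W$ has leading term $q^{-n}$. Equivalently, $\Znu=(-I)\sqcup J$.
\end{proposition}

\begin{proof}
If both held, then $\CT(fg)=1$, contrary to Lemma~\ref{LemCT}.

Suppose that there is no such $f$. Let $D$ be a power of $\Delta_\Gamma$, of weight $\ell>0$, large enough that $\kappa=k+\ell>2$ and $\ord D>-n$. For $F\in S_\kappa(\Gamma,\nu)$, the quotient $F/D$ lies in $M_k^!(\Gamma,\nu)$, and its expansions have the form
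\[
F_\rho/D_\rho=\sum_{\substack{r\in\alpha_\rho+\Z\\ r>-\ord D_\rho}}a_{\rho,r}(F)\,q^r .
\]
Among the linear functionals $a_{\rho,r}$ on $S_\kappa(\Gamma,\nu)$, consider the finitely many with
\begin{equation}\label{EqList}
\rho=\infty\text{ and }r<n,\qquad\text{or}\qquad\rho\ne\infty\text{ and }r<0.
\end{equation}
If all of these vanish at $F$, then $F/D$ lies in $V$ and has no terms before $q^n$, so $a_{\infty,n}(F)=0$ by our supposition. A functional that vanishes on the common kernel of finitely many others is a linear combination of them. Hence there is a relation
\[
a_{\infty,n}+\sum c_{\rho,r}\,a_{\rho,r}=0,
\]
where the sum is over the pairs in~\eqref{EqList}. Put
\[
P_\infty=q^{-n}+\sum_{r<n}c_{\infty,r}q^{-r},\qquad P_\rho=\sum_{r<0}c_{\rho,r}q^{-r}\quad(\rho\ne\infty).
\]
The relation says that $\sum_\rho\CT(P_\rho F_\rho/D_\rho)=0$ for all $F\in S_\kappa(\Gamma,\nu)$. By Proposition~\ref{PropPetersson}, there is a form $G\in M^!_{2-\kappa}(\Gamma,\overline\nu)$ with $G_\rho=P_\rho/D_\rho+O(1)$ for each $\rho$. Then $g=DG$ lies in $M^!_{2-k}(\Gamma,\overline\nu)$ and satisfies
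\[
g_\rho=P_\rho+O(q^{\ord D_\rho}).
\]
For $\rho\neq\infty$, all exponents on the right are positive, so $g\in W$. Since $\ord D>-n$, the leading term of $g$ at $\infty$ is $q^{-n}$.
\end{proof}

\begin{example}
Let $\Gamma=\SL_2(\Z)$, $k=0$, $\nu=1$, and $n=1$. No weakly holomorphic modular function begins with $q$. Taking $D=\Delta$, we find that $F/D$ is constant for $F\in S_{12}$, so the relation is $a_{\infty,1}=0$ and $P_\infty=q^{-1}$. The form $G$ has weight $-10$ and expansion $q^{-1}/\Delta+O(1)=q^{-2}+24q^{-1}+O(1)$, so $G=E_{14}/\Delta^2$. The proof thus returns $g=E_{14}/\Delta=q^{-1}-196884q-\cdots$.
\end{example}

\subsection{Coefficient duality}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The partition of $\Znu$ is Proposition~\ref{PropGap}. Forms in $V$ of nonnegative order lie in the finite-dimensional space $M_k(\Gamma,\nu)$, so $I$ is bounded below. Given $m\in I$, choose a form in $V$ with leading term $q^{-m}$. Only finitely many elements of $-I$ exceed $-m$. We clear the coefficients at these exponents, in increasing order, by subtracting forms in $V$ with the corresponding leading terms. The remaining exponents other than $-m$ lie in $\Znu\setminus(-I)=J$, so we obtain a form $f_m$ as in~\eqref{EqBases}.

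By the definition of $I$, a form in $V$ with no exponents in $-I$ is zero. Hence $f_m$ is unique, and every $f=\sum c(r)q^r\in V$ equals the finite sum $\sum_{m\in I}c(-m)f_m$. The $f_m$ have distinct orders, so they form a basis. The same reasoning applies to $W$, since $(-\Znu)\setminus(-J)=I$.

Finally, multiply the two series in~\eqref{EqBases}. As $-I$ and $J$ are disjoint, an element of $I$ and an element of $J$ never add up to $0$. So neither the product of the two leading terms nor the product of the two sums contributes to the constant term. By Lemma~\ref{LemCT},
\[
0=\CT(f_mg_n)=a(m,n)+b(n,m).\qedhere
\]
\end{proof}

To compare with~\cite{GJM}, let $\widetilde I$ and $\widetilde J$ be the finite sets of orders at $\infty$ of the nonzero forms in $M_k(\Gamma,\nu)$ and $S_{2-k}(\Gamma,\overline\nu)$, respectively. By definition, the nonpositive elements of $I$ form $-\widetilde I$, and the negative elements of $J$ form $-\widetilde J$. Proposition~\ref{PropGap} determines the other elements:
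\begin{equation}\label{EqIndex}
\begin{aligned}
I&=(-\widetilde I)\sqcup\{m\in-\Znu: m>0,\ m\notin\widetilde J\},\\
J&=(-\widetilde J)\sqcup\{n\in\Znu: n\ge0,\ n\notin\widetilde I\}.
\end{aligned}
\end{equation}
These are the sets $I_k^{(\nu)}$ and $J_{2-k}^{(\overline\nu)}$ of \cite[Section 4]{GJM}. By uniqueness, our $f_m$ and $g_n$ are the forms called $f^{(\nu)}_{k,m}$ and $g^{(\overline\nu)}_{2-k,n}$ there.

\section{Other vanishing conditions}\label{SecGeneral}

The vanishing conditions may be divided between the two weights, as in \cite[Theorem 5.2]{GJM}. Write $\Omega\setminus\{\infty\}=U\sqcup U'$.

\begin{theorem}
Theorem~\ref{ThmMain} remains true if $V$ is the space of forms in $\Minf_k(\Gamma,\nu)$ that vanish at the cusps in $U$, and $W$ is the space of forms in $\Minf_{2-k}(\Gamma,\overline\nu)$ that vanish at the cusps in $U'$.
\end{theorem}

\begin{proof}
A product $fg$ still vanishes at all cusps other than $\infty$, so Lemma~\ref{LemCT} holds. In~\eqref{EqList} and in the definition of $P_\rho$, replace $r<0$ by $r\le0$ when $\rho\in U$. The exponents of $P_\rho$ are then nonnegative for $\rho\in U$ and positive for $\rho\in U'$, so again $g\in W$. Nothing else changes.
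\end{proof}

\end{document}
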